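\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\MA}{MA}

\title[Canonical metrics on log del Pezzo $\CC^*$-surfaces]
{Canonical metrics on log del Pezzo $\CC^*$-surfaces \\
via the Moser-Onofri inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"attig, Hausen and S\"u\ss{} determined the log del Pezzo
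$\CC^*$-surfaces with a K\"ahler-Einstein metric or a K\"ahler-Ricci
soliton, and gave a necessary condition for a Sasaki-Einstein metric
on the anticanonical link. We prove their three criteria at once and
without $K$-stability, by averaging a partial Legendre transform and
applying the Moser-Onofri inequality on the sphere. Their example of a
soliton without Sasaki-Einstein link and their count of
K\"ahler-Einstein surfaces of Picard number one are obtained by hand.
The other counts still rest on their machine evaluation of the criteria.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{log del Pezzo surface} we mean a complex projective surface
$X$ with quotient singularities and ample $-K_X$. One may ask for a
K\"ahler-Einstein metric on $X$, for a K\"ahler-Ricci soliton on $X$,
or for a Sasaki-Einstein metric on the link of the anticanonical cone
over $X$. H\"attig, Hausen and S\"u\ss{}~\cite{HHS} studied these
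questions for \emph{non-toric $\CC^*$-surfaces}, that is, when $\CC^*$
is a maximal torus of automorphisms. Following~\cite{IS}, they classify
the equivariant test configurations of $X$ and of its cone, decide
which central fibres are normal, and apply the Yau-Tian-Donaldson
correspondence for singular Fano varieties.

The proof given here needs none of these three steps. To state the
criteria, write $\CC(X)=\CC(z,w)$ with $z$ invariant and $w$ of weight
one. Let $l_{ij}$ be the multiplicities of the components of the $i$-th
critical fibre of $z$, where $i=0,\ldots,r$, and let $d_{ij}$ be the
orders of $w$ along them; see Construction~\ref{constr:data}. On the
moment interval $I$ of $-K_X$, consider
\[
b_i(u) := \max_j\Bigl(1-\frac{1+d_{ij}u}{l_{ij}}\Bigr),
\qquad
\delta(u) := 2-b_0(u)-\ldots-b_r(u).
\]
A smooth function $g>0$ on $I$ defines mean values
$\overline{h} := \int_I hg\delta\,du \big/ \int_I g\delta\,du$,
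and with them the condition
\[
\overline{u}=0
\qquad\text{and}\qquad
\overline{b}_i < \sum_{j\ne i}\overline{b}_j
\quad\text{for } i=0,\ldots,r.
\tag{$*$}
\]

\begin{theorem}
\label{thm:crit}
Let $X$ be a non-toric log del Pezzo $\CC^*$-surface.
\begin{enumerate}
\item[(i)] $X$ has a K\"ahler-Einstein metric if and only if $(*)$
holds for $g=1$.
\item[(ii)] $X$ has a K\"ahler-Ricci soliton if and only if $(*)$
holds for some $g=e^{\xi u}$.
\item[(iii)] If the anticanonical link of $X$ has a Sasaki-Einstein
metric, then $(*)$ holds for some $g=(1+\xi u)^{-4}$ with $1+\xi u>0$
on $I$.
\end{enumerate}
\end{theorem}

Applying these criteria to the classifications~\cite{HHSp,HHHS} gives
the counts of~\cite[Thms.~1.1 and~1.2]{HHS}. The rows KE, KRS and
SE$^*$ below refer to the conditions in (i), (ii) and~(iii).

\begin{theorem}
\label{thm:count}
The numbers of $d$-dimensional families of non-toric $1/3$-log
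canonical del Pezzo $\CC^*$-surfaces are
\[
\begin{array}{c|ccccccccccc}
d&0&1&2&3&4&5&6&7&8&9&\ge10\\ \hline
\mathrm{KE}&227&177&56&33&12&9&4&3&1&1&0\\
\mathrm{KRS}&19695&3013&473&111&34&18&9&5&2&1&0\\
\mathrm{SE}^*&20230&3038&473&111&34&18&9&5&2&1&0\\
\mathrm{all}&65022&12402&3190&917&254&64&14&6&2&1&0
\end{array}
\]
For non-toric log del Pezzo $\CC^*$-surfaces of Picard number one and
Gorenstein index at most $65$, they are
\[
\begin{array}{c|ccc}
d&0&1&\ge2\\ \hline
\mathrm{KE}&255&37&0\\
\mathrm{KRS}&8167&443&0\\
\mathrm{SE}^*&8302&443&0\\
\mathrm{all}&19301&443&0
\end{array}
\]
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:count} in~\cite{HHS} establishes the
criteria and then evaluates them by computer on the classification
lists. We replace the first part completely and show that $(*)$ gives
the inequalities evaluated there. We have not repeated the computer
run. Only the KE row of the second table, and the equality of its
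three entries $443$, are proved here independently of it.
\end{remark}

The remaining main result of~\cite{HHS} is the following. Our proof
replaces their computer calculations by four evaluations that can be
checked by hand.

\begin{theorem}
\label{thm:example}
With $\ell:=z_1^2+z_2$, the subvariety
\[
V(z_4^2-z_2z_5,\ z_2^2z_4\ell+z_3z_5,\ z_2^3\ell+z_3z_4)
\ \subseteq\ \PP_{1,2,3,5,8}
\]
is a log del Pezzo surface. It carries a K\"ahler-Ricci soliton,
whereas its anticanonical link carries no Sasaki-Einstein metric.
\end{theorem}

Let us describe the method and its sources. A partial Legendre
transform turns an invariant metric on $-K_X$ into a family of
potentials on $\PP_1$, indexed by $u\in I$. The Ding functional of the
metric is bounded from below in terms of the \emph{average} of this
family, and the Moser-Onofri inequality controls that single function.
The existence theory enters only through the variational principle,
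Theorem~\ref{thm:var}. This principle is also the first step in the
proof of the Yau-Tian-Donaldson correspondence in~\cite{HL}; we use
none of the later ones.

The closest earlier works are the valuative criteria of Liu~\cite{Liu}
for torus actions of complexity one and of Wang~\cite{Wa}. In
particular, \cite[Thm.~1.6 and Sec.~5]{Wa} already reduces weighted
$K$-polystability to that of a pair on $\PP_1$, and the inequalities
in $(*)$ are Troyanov's condition~\cite{Tr,LuTi} for such a pair. Both
works need the Yau-Tian-Donaldson correspondence to arrive at a metric.
Estimating the Ding functional by a Legendre transform is modelled on
the toric case~\cite{BB}. The partial transform is due to
Kiselman~\cite{Ki} and was applied to solitons in~\cite{BW}. We have
not found the averaging argument in the literature.

\tableofcontents

\section{Anticanonical sections of $\CC^*$-surfaces}

We fix the numerical data of a rational $\CC^*$-surface and read off
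its moment interval. For background, see~\cite[Sec.~5.4]{ADHL}.

\begin{construction}
\label{constr:data}
Let $X$ be a normal rational projective surface with an effective
$\CC^*$-action. It contains an invariant open subset $U\times\CC^*$
with $U\subseteq\PP_1$ and coordinates $z,w$. The invariant prime
divisors are of two kinds.
\begin{enumerate}
\item[(i)] Curves of fixed points. There are at most two, $D^+$ and
$D^-$. On these, $z$ is non-constant and $\ord_{D^\pm}(w)=\pm1$.
\item[(ii)] Orbit closures $D$ lying over a point $y\in\PP_1$. The
multiplicity $l$ of $D$ in its fibre and $d:=\ord_D(w)$ are coprime.
\end{enumerate}
Outside a finite set $\{y_0,\ldots,y_r\}$, disjoint from $U$, each
fibre consists of one divisor with $(l,d)=(1,0)$. We write $D_{ij}$
for the divisors over $y_i$ and $(l_{ij},d_{ij})$ for their data;
these make up the defining matrix $P$ of~\cite{HHS}. The functions
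$b_i$ from the introduction are convex and $\delta$ is concave. Set
\[
I := \{u\in\RR;\ \delta(u)\ge0,\text{ and } 1\pm u\ge0
\text{ if } D^\pm \text{ exists}\}.
\]
\end{construction}

\begin{lemma}
\label{lem:sections}
Let $k\ge1$ and $ku\in\ZZ$. For a rational section $\theta\ne0$ of
$-kK_{\PP_1}$, the rational section
$\sigma=\theta\,w^{ku}(w\partial_w)^k$ of $-kK_X$ is regular if and
only if
\[
u\in I
\qquad\text{and}\qquad
\dv(\theta)\ \ge\ k\sum b_i(u)\,y_i .
\]
\end{lemma}

\begin{proof}
Let $D$ lie over $y$ with data $(l,d)$, and take $z$ to be a local
coordinate at $y$. Choose $a,c\in\ZZ$ with $al+cd=1$. Then $z^aw^c$
has order one along $D$. The function $z^{-d}w^l$ has order zero and
non-zero weight, so it is non-constant on $D$. As this monomial change
of coordinates is unimodular, $z\partial_z\wedge w\partial_w$ vanishes
to order one along $D$. The same is true along $D^\pm$. Hence
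\[
\ord_D(\sigma)=l(\ord_y(\theta)-k)+k(1+du),
\qquad
\ord_{D^\pm}(\sigma)=k(1\pm u).
\]
Finally, $\dv(\theta)$ has degree $2k$, so the stated inequality forces
$\delta(u)\ge0$.
\end{proof}

Every homogeneous section of $-kK_X$ has the above form. Thus, if
$-K_X$ is ample, then $I$ is its moment interval and is compact. Since
$h^0(-kK_X)$ grows quadratically, the interior $I^\circ$ is non-empty
and $\delta>0$ on $I^\circ$.

\begin{example}
\label{ex:1}
Let $X$ be as in Theorem~\ref{thm:example}. The chart $z_2=1$ is the
quotient of the smooth quadric $z_1^2+1+z_3z_4=0$ by a free involution.
The charts $z_3=1$ and $z_5=1$ are the quotients $\frac13(1,2)$ and
$\frac18(1,5)$ of the planes with coordinates $(z_1,z_2)$ and
$(z_1,z_4)$. On these planes, respectively,
\[
z_4=-z_2^3\ell,\quad z_5=z_2^5\ell^2,
\qquad\qquad
z_2=z_4^2,\quad z_3=-z_4^5\ell .
\]
Near the only remaining point $[1,0,0,0,0]$, setting $z_1=1$ and
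$(-z_3/\ell,z_2,z_4,z_5)=(x^5,x^2y,xy^3,y^5)$ identifies $X$ with
$\frac15(1,3)$. So $X$ is a surface with quotient singularities.

Let $\CC^*$ act with weights $(0,0,1,-1,-2)$ and take $z=z_1^2/z_2$
and $w=z_1z_2^2/z_4$. There is no curve of fixed points. Over
$y_0=\infty$, $y_1=-1$ and $y_2=0$, the charts give the following
divisors and data:
\[
\begin{array}{c|c|c|c|c}
D_{01}&D_{02}&D_{11}&D_{12}&D_{21}\\ \hline
V(z_2,z_3,z_4)&V(z_2,z_4,z_5)&V(\ell,z_3)&V(\ell,z_4,z_5)&V(z_1)\\
(2,3)&(1,-1)&(1,0)&(1,-1)&(2,1)
\end{array}
\]
Three fibres are reducible or non-reduced, so $X$ is non-toric. The
divisors of $z\partial_z\wedge w\partial_w$, of $z$ and of
$z_1z_2/z_3$ show
\[
-K_X\ \sim\ D_{01}+D_{02}+D_{21}
\ \sim_\QQ\ 2D_{21}+\tfrac12D_{02}
\ \sim_\QQ\ 4D_{01}+D_{11}.
\]
As $D_{21}$ is ample and $D_{01}$ meets $D_{02}$, the effective class
$-K_X$ is positive on all curves, hence ample. We obtain
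$I=[-\frac12,1]$ and
\begin{gather*}
b_0=\max(\tfrac{1-3u}2,u),\qquad b_1=\max(0,u),\qquad
b_2=\tfrac{1-u}2,\\
\delta=\min\bigl(1+2u,\ 1+u,\ \tfrac32(1-u)\bigr).
\end{gather*}
\end{example}

\section{An energy formula}

From now on, $X$ is a non-toric log del Pezzo $\CC^*$-surface. We scale
$g$ so that $\mu:=g\delta\,du$ is a probability measure on $I$; thus
$\overline h=\int h\,d\mu$. Constants $C$ and terms $O(1)$ never depend
on the metric under consideration.

Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and let $\omega$ be the
Fubini-Study form of mass one on $\PP_1$. For $y\in\PP_1$, let
$G_y\le0$ be the rotation of $\log(|z|^2/(1+|z|^2))$ with pole at $y$.
Then $dd^cG_y=[y]-\omega$, and $e^{G_y}$ maps $\omega$ to the Lebesgue
measure on $[0,1]$. We denote the Dirichlet energy on $\PP_1$ by
\[
Q(f):=\frac1{8\pi}\int|\nabla f|^2=-\frac12\int f\,dd^cf .
\]

\begin{construction}
Set $t:=\log|w|^2$ and $\vartheta:=\arg(w)/2\pi$. An $S^1$-invariant
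hermitian metric on $-K_X$ is a volume form on the smooth locus. On
$U\times\CC^*$ we write it as
\[
e^{-\varphi(z,t)}\,\omega\wedge dt\wedge d\vartheta
\]
and identify the metric with $\varphi$. Its curvature is
$2\omega+dd^c\varphi$, and its moment map is $\partial_t\varphi$. Let
$\cP$ be the set of bounded invariant metrics with semipositive
curvature current. Define
\[
\Gamma_u:=\sum b_i(u)\,G_{y_i},
\qquad
\varphi^0(z,t):=\max_{u\in I}\,(\Gamma_u(z)+ut).
\]
The maximum is attained at a \emph{corner}, by which we mean an end
point of $I$ or a break point in $I$ of some $b_i$.
\end{construction}

\begin{lemma}
The set $\cP$ consists of the functions $\varphi$ on $U\times\RR$ such
that $2\omega+dd^c\varphi\ge0$ and $\varphi-\varphi^0$ is bounded.
Moreover, $0\in I^\circ$.
\end{lemma}

\begin{proof}
For sufficiently divisible $k$, a homogeneous basis of $H^0(X,-kK_X)$
defines the bounded metric
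$\psi=\frac1k\log\sum|\theta_\alpha|^2e^{ku_\alpha t}$. Up to an
additive constant, $\log|\theta|^2=\sum_y\ord_y(\theta)G_y$. So
Lemma~\ref{lem:sections} gives $\psi\le\varphi^0+C$. For a corner $u$,
the two sections with
\[
\dv(\theta)=k\sum b_i(u)y_i+k\delta(u)y,\qquad y=0,\infty,
\]
give $\psi\ge\Gamma_u+ut+\delta(u)\max(G_0,G_\infty)-C$. Hence
$\psi-\varphi^0$ is bounded. The first claim follows, because bounded
plurisubharmonic functions extend across proper subvarieties of a
normal variety.

As $X$ has quotient singularities, $\psi$ has finite volume. Therefore
$\varphi^0(z,t)\to\infty$ for $t\to\pm\infty$, which means
$0\in I^\circ$.
\end{proof}

For smooth $\varphi\in\cP$, put
$\MA_g(\varphi):=\frac12g(\partial_t\varphi)(2\omega+dd^c\varphi)^2$.
The \emph{energy} $\cE$ is the primitive of $\MA_g$, unique up to a
constant, and extended to $\cP$ by decreasing limits~\cite{BW,HL}. Set
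\[
\cL(\varphi):=-\log\int e^{-\varphi}\,\omega\,dt,
\qquad
\cD:=\cL-\cE,
\qquad
\cJ(\varphi):=\sup(\varphi-\varphi^0)-\cE(\varphi).
\]
A \emph{$g$-soliton} is a finite energy solution of
$\MA_g(\varphi)=e^{-\varphi}\omega\wedge dt\wedge d\vartheta$. The torus
acts on $\cP$ by the translations $(\tau_a\varphi)(z,t)=\varphi(z,t+a)$.
The variational principle, valid for any log Fano variety with a
maximal torus, reads as follows in our case.

\begin{theorem}
\label{thm:var}
See~\cite[Thm.~1.6]{HL}. There is a $g$-soliton on $X$ if and only if
$\cD$ is \emph{coercive}, that is, there are $\varepsilon,C>0$ with
\[
\cD(\varphi)\ \ge\ \varepsilon\inf_{a\in\RR}\cJ(\tau_a\varphi)-C
\qquad\text{for all }\varphi\in\cP.
\]
\end{theorem}

The $J$-functional of~\cite{HL} differs from ours by a bounded amount,
and all finite energy metrics are allowed there. The two formulations
agree, by continuity along the decreasing sequences
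$\max(\varphi,\varphi^0-k)$. For weights that are not log concave, see
also~\cite[Rem.~3.3]{JP}.

\begin{construction}
For $\varphi\in\cP$ and $u\in I$, define functions on $U$ by
\[
\varphi_u(z):=\inf_t\,(\varphi(z,t)-ut),
\qquad
f_u:=\varphi_u-\Gamma_u .
\]
Since $\varphi$ is convex in $t$ with slopes in $I$, we have
$\varphi=\sup_{u\in I}(\varphi_u+ut)$. Since $\Gamma_u$ is concave in
$u$, we have $\varphi^0_u=\Gamma_u$, and thus
$|f_u|\le\sup|\varphi-\varphi^0|$.

Kiselman's minimum principle~\cite{Ki} says that the infimum over $w$
of an $S^1$-invariant plurisubharmonic function of $(z,w)$ is
subharmonic in $z$. It gives
\[
\delta(u)\omega+dd^cf_u\ =\ 2\omega+dd^c\varphi_u\ \ge\ 0
\qquad\text{on } U.
\]
Being bounded, $f_u$ extends to $\PP_1$ so that the left hand side is a
positive measure without atoms. In particular,
$Q(f_u)\le\delta(u)\sup|f_u|$. We obtain bounded functions on $I$ and
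$I^\circ$, respectively, of which the first is concave:
\[
M(u):=\int\varphi_u\,\omega,
\qquad\qquad
q(u):=\frac{Q(f_u)}{\delta(u)}\ \ge\ 0 .
\]
\end{construction}

\begin{proposition}
\label{prop:energy}
For a suitable choice of the constant in $\cE$, all $\varphi\in\cP$
satisfy
\[
\cE(\varphi)=\overline M-\overline q,
\qquad
\sup(\varphi-\varphi^0)=\sup M+O(1).
\]
If $\overline u=0$, then
$\inf_a\cJ(\tau_a\varphi)=M(0)-\cE(\varphi)+O(1)$.
\end{proposition}

\begin{proof}
Put $e_u(f):=\delta(u)\int f\omega-Q(f)$ and
$F(\varphi):=\int_Ie_u(f_u)\,g\,du$. Up to a constant, $F$ equals
$\overline M-\overline q$. We show that $F$ is a primitive of $\MA_g$.

Let $\varphi$ be smooth with positive curvature. For fixed $z$, the map
$t\mapsto u=\partial_t\varphi$ is a diffeomorphism $\RR\to I^\circ$,
and $\varphi_u(z)=\varphi(z,t)-ut$. Differentiation gives
$\partial_z\partial_{\bar z}\varphi_u
=\partial_z\partial_{\bar z}\varphi
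-|\partial_z\partial_t\varphi|^2/\partial_t^2\varphi$.
So, in the coordinates $(z,u,\vartheta)$,
\[
\MA_g(\varphi)=g(u)\,(\delta(u)\omega+dd^cf_u)\wedge du\wedge d\vartheta .
\]
Let $\varphi'$ be a second such metric. At corresponding $t$ and $u$
we have $(f'_u-f_u)(z)\le(\varphi'-\varphi)(z,t)$. Moreover,
\[
e_u(f'_u)-e_u(f_u)
=\int(f_u'-f_u)(\delta(u)\omega+dd^cf_u)-Q(f'_u-f_u).
\]
Drop the last term, integrate over $u$, and do the same with $\varphi$
and $\varphi'$ exchanged. This yields
\[
\int(\varphi'-\varphi)\MA_g(\varphi')
\ \le\ F(\varphi')-F(\varphi)\ \le\
\int(\varphi'-\varphi)\MA_g(\varphi).
\]
Hence $F$ has derivative $\MA_g$ along segments, and $F-\cE$ is constant
on smooth positively curved metrics. By~\cite{CGZ} and averaging over
$S^1$, every $\varphi\in\cP$ is a decreasing limit of these. Along such
a sequence, the $f_u$ decrease to that of $\varphi$ and stay uniformly
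bounded. So the $e_u(f_u)$ converge boundedly, and the first formula
holds on $\cP$.

Legendre duality gives $\sup(\varphi-\varphi^0)=\sup_{u,z}f_u(z)$.
Green's formula gives $0\le\sup f_u-\int f_u\omega\le\delta(u)$. This
proves the second formula. Finally, $\tau_a$ replaces $M(u)$ by
$M(u)+au$ and leaves $q$ unchanged. As $M$ is concave and
$0\in I^\circ$, we have $\inf_a\sup_u(M(u)+au)=M(0)$, which proves the
last claim.
\end{proof}

\section{Testing coercivity}

The \emph{Moser-Onofri inequality}~\cite{On} states that every function
$f$ of finite Dirichlet energy on $\PP_1$ satisfies
\[
\log\int e^{-f}\omega\ \le\ -\int f\omega+\frac12Q(f).
\]
Applying it to an average of the $f_u$ gives our main estimate.

\begin{lemma}
\label{lem:main}
Let $\nu$ be a probability measure on $I$ with bounded density with
respect to $\mu$ and $\int u\,d\nu=0$. Let $0<\gamma<1$ be such that
$\beta_i:=\int b_i\,d\nu<1-\gamma$ for all $i$. Then all
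$\varphi\in\cP$ satisfy
\[
\cL(\varphi)\ \ge\ \int M\,d\nu
-\frac1{2\gamma}\int\delta\,d\nu\int q\,d\nu-C .
\]
\end{lemma}

\begin{proof}
Set $f:=\int f_u\,d\nu$ and
$\psi:=\int\varphi_u\,d\nu=f+\sum\beta_iG_{y_i}$. Fix $c>0$ with
$c|u|\le1$ on $I$. Integrating $\varphi\ge\varphi_u+ut$ against the two
probability measures $(1\pm cu)\nu$ gives
\[
\varphi(z,t)\ \ge\ \psi(z)
+c\,\Bigl|\int u\varphi_u(z)\,d\nu+t\int u^2\,d\nu\Bigr| .
\]
Consequently, $\int e^{-\varphi}dt\le Ce^{-\psi}$. The function
$\exp(-\sum\beta_iG_{y_i}/(1-\gamma))$ is integrable because
$\beta_i<1-\gamma$. So the inequalities of H\"older and Moser-Onofri
show
\[
-\cL(\varphi)\ \le\ \gamma\log\int e^{-f/\gamma}\omega+C
\ \le\ -\int f\omega+\frac{Q(f)}{2\gamma}+C .
\]
Here $\int f\omega=\int M\,d\nu+\sum\beta_i$. The triangle inequality
for $Q^{1/2}$ and the Cauchy-Schwarz inequality finish the proof:
\[
Q(f)\ \le\ \Bigl(\int Q(f_u)^{1/2}\,d\nu\Bigr)^2
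\ \le\ \int\delta\,d\nu\int q\,d\nu .
\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:coercive}
The functional $\cD$ is coercive if and only if $(*)$ holds.
\end{theorem}

\begin{proof}
As $\delta=2-\sum b_j$, the $i$-th inequality of $(*)$ says
$\overline\delta/2<1-\overline b_i$. Also, $\overline u=0$ implies
$\overline b_i\ge1-1/l_{ij}\ge0$.

Assume $(*)$ and choose $\gamma$ with
$\overline\delta/2<\gamma<1-\overline b_i$ for all $i$. Let $\mu'$ be
the image of $\mu$ under $u\mapsto u/2$. Since
$\frac12I\subseteq I^\circ$, we have $\mu'\le N\mu$ for some $N$. The
measure $\nu:=(1-2\varepsilon)\mu+2\varepsilon\mu'$ has barycenter
zero. For small $\varepsilon>0$, it satisfies
\[
\int b_i\,d\nu<1-\gamma,
\qquad
(1+2N\varepsilon)\int\delta\,d\nu\le2\gamma(1-\varepsilon).
\]
From $2M(u/2)\ge M(u)+M(0)$ and $q\ge0$, we get
\[
\int M\,d\nu\ge(1-\varepsilon)\overline M+\varepsilon M(0),
\qquad
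\int q\,d\nu\le(1+2N\varepsilon)\overline q .
\]
Now Lemma~\ref{lem:main} gives
$\cL\ge(1-\varepsilon)(\overline M-\overline q)+\varepsilon M(0)-C$.
By Proposition~\ref{prop:energy}, this says
$\cD\ge\varepsilon(M(0)-\cE)-C$, which is coercivity.

Conversely, let $\cD$ be coercive. Then it is bounded from below,
because $\cJ$ is. So $\cD(\tau_a\varphi)=\cD(\varphi)-a\overline u$
forces $\overline u=0$. Fix $i$. For $s>0$, put
$h:=\max(G_{y_i}+s,0)$. Then $\omega+dd^ch\ge0$, with equality where
$h>0$, and hence
\[
2Q(h)=\int h\,\omega=s-1+e^{-s}.
\]
Consider the functions
\begin{align*}
\psi_u&:=\Gamma_u+\delta(u)h+sb_i(u)\\
&\phantom{:}=2h+b_i(u)\min(G_{y_i}+s,0)+\sum_{j\ne i}b_j(u)(G_{y_j}-h).
\end{align*}
By the first expression, $\varphi^s:=\max_{u\in I}(\psi_u+ut)$ lies in
$\cP$; the maximum is again attained at a corner. By the second,
$\psi_u$ is concave in $u$, so $\varphi^s_u=\psi_u$. Thus, for
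$s\to\infty$,
\[
M=s(\delta+b_i)+O(1),\qquad
q=\frac{s\delta}2+O(1),\qquad
\cE(\varphi^s)=s\Bigl(\frac{\overline\delta}2+\overline b_i\Bigr)+O(1).
\]
The set given by $-1\le G_{y_i}+s\le0$ and $0\le t\le1$ has measure
$(1-e^{-1})e^{-s}$, and on it $\varphi^s=O(1)$. Hence
$\cL(\varphi^s)\le s+C$ and
\[
\cD(\varphi^s)\ \le\
s\Bigl(1-\overline b_i-\frac{\overline\delta}2\Bigr)+C .
\]
On the other hand, Jensen's inequality gives $M(0)\ge\overline M$, so
$M(0)-\cE(\varphi^s)\ge\overline q\to\infty$. Coercivity implies
$\cD(\varphi^s)\to\infty$, and therefore
$\overline\delta/2<1-\overline b_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Theorems~\ref{thm:var} and~\ref{thm:coercive}, a $g$-soliton exists
if and only if $(*)$ holds. Since $\CC^*$ is a maximal torus,
K\"ahler-Einstein metrics and K\"ahler-Ricci solitons are, up to
automorphisms, the $g$-solitons for $g=1$ and $g=e^{\xi u}$;
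see~\cite{BW,HL}. These finite energy solutions are smooth orbifold
metrics by~\cite{LiTi} and~\cite[Lemma~2.1]{Orb}.

As in~\cite{HHS}, Reeb fields are taken from the Reeb cone of the torus
$\CC^*\times\CC^*$ acting on the anticanonical cone. Up to scaling, they
correspond to the functions $1+\xi u$ that are positive on $I$. A
Sasaki-Einstein metric with this Reeb field yields a $g$-soliton for
$g=(1+\xi u)^{-4}$; see~\cite[Prop.~2]{AJL} and, for singular $X$,
\cite{Li}.
\end{proof}

\section{Evaluating the criterion}

\begin{remark}
\label{rem:xi}
In Theorem~\ref{thm:crit}~(ii) and~(iii), exactly one $\xi$ satisfies
$\overline u=0$. Indeed, $\int_Iug\delta\,du$ is strictly monotone in
$\xi$. It is unbounded in both directions, because $0\in I^\circ$ and
$\delta$ vanishes at most to first order at the ends of $I$.
\end{remark}

Call an index $\kappa$ \emph{special} if at most one of the fibres over
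the $y_i$ with $i\ne\kappa$ is non-reduced. Only these indices have to
be tested; compare~\cite[Sec.~5]{IS}.

\begin{lemma}
\label{lem:special}
If $\overline u=0$ and $\kappa$ is not special, then
$\overline b_\kappa<\sum_{j\ne\kappa}\overline b_j$.
\end{lemma}

\begin{proof}
A non-reduced fibre has $\overline b_j\ge1/2$, so the sum is at least
one. Then $\overline\delta>0$ gives $\overline b_\kappa<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We continue Example~\ref{ex:1}. Suppose $\overline u=0$. The inequality
of $(*)$ holds for $i=1$ by Lemma~\ref{lem:special}. It holds for $i=2$
since $\overline b_2=1/2\le\overline b_0$ and $\overline b_1>0$. So
$(*)$ means $\int p_1g=0$ and $\int p_2g>0$, where
\[
p_1:=u\delta,\qquad
p_2:=(b_1+b_2-b_0-u)\delta=
\begin{cases}
0,&-\frac12\le u\le0,\\
u(1+u),&0\le u\le\frac15,\\
\frac34(1-3u)(1-u),&\frac15\le u\le1.
\end{cases}
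\]
Let $g_\lambda$ be either $e^{-\lambda u}$ or $(1+\lambda u)^{-4}$. The
ratio $g_\lambda(u)/g_\lambda(u_0)$ increases with $\lambda$ for $u<u_0$
and decreases for $u>u_0$. Now $p_1$ changes sign only at $0$, and $p_2$
only at $1/3$. Hence $\int p_1g_\lambda$ decreases with $\lambda$, while
$\int p_2g_\lambda/g_\lambda(\frac13)$ increases. It therefore suffices
to find a $\lambda$ with both integrals positive in the first family,
and one with both negative in the second.

Extended by zero, $p=p_1,p_2$ is continuous and piecewise quadratic.
For $H'''=g$, integration by parts gives
$\int pg=\sum([p']H'-[p'']H)$, where the sum runs over the corners and
the jumps are
\[
\begin{array}{c|cccc}
u&-1/2&0&1/5&1\\ \hline
{[p_1'],\ [p_1'']}&-1,\ 4&0,\ -2&-1/2,\ -5&3/2,\ 3\\
{[p_2'],\ [p_2'']}&0,\ 0&1,\ 2&-7/2,\ 5/2&-3/2,\ -9/2
\end{array}
\]
In the first family take $\lambda=2.4$. We have $e^{-0.48}<0.62$ and
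$3.32<e^{1.2}<3.33$, hence $0.09<e^{-2.4}<0.091$. So
\begin{align*}
\lambda^3\!\int p_1g_\lambda
&=1.6\,e^{1.2}-2-6.2\,e^{-0.48}+6.6\,e^{-2.4}>0.06,\\
\lambda^3\!\int p_2g_\lambda
&=4.4-5.9\,e^{-0.48}-8.1\,e^{-2.4}>0.004 .
\end{align*}
In the second take $\lambda=2/3$ and rescale to $g=(\frac32+u)^{-4}$.
Then
\begin{align*}
6\int p_1g&=3-\frac43-\frac{900}{289}+\frac{36}{25}=-\frac{163}{21675},\\
6\int p_2g&=\frac{16}9+\frac{75}{289}-\frac{51}{25}=-\frac{176}{65025}.
\end{align*}
Thus $(*)$ holds in Theorem~\ref{thm:crit}~(ii) and fails in~(iii).
\end{proof}

For Picard number one, we recall the following standard facts
from~\cite[Sec.~5.4]{ADHL} and~\cite{HHHS}. One can choose $w$ so that
all fibres over the $y_i$ are reducible or non-reduced. Then $X$ is
non-toric if and only if $r\ge2$, and it moves in a family of dimension
$r-2$. The family determines, and is determined by, the presence of
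$D^\pm$ and the \emph{slopes} $d_{ij}/l_{ij}$, up to three operations:
renumbering, replacing $w$ by $w^{-1}$, and shifting the slopes of the
fibres by integers of sum zero.

The Picard number is the number of curves $D^\pm,D_{ij}$ minus $r+1$.
If $D^+$ (or $D^-$) is absent, then the components of largest (or
smallest) slope meet in one fixed point. This point is a quotient
singularity if and only if their multiplicities satisfy
$\sum(1-1/l_i)<2$. In that case at most three $l_i$ exceed one, and
three such form a triple $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

\begin{proposition}
\label{prop:picone}
The non-toric log del Pezzo $\CC^*$-surfaces of Picard number one with
a K\"ahler-Einstein metric are exactly the following. There is no curve
of fixed points. The fibres over $y_1,\ldots,y_r$ are irreducible with
slopes $m_i=d_i/l_i$. The fibre over $y_0$ has two components of slopes
$-m\pm p$, where $m=\sum m_i$. The possible data and their Gorenstein
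indices $\iota$ are listed below, with $k\ge1$ and all fractions $d/l$,
$k/l$, $k/2$ in lowest terms:
\[
\begin{array}{l|c|l|c}
(m_1,\ldots,m_r)&p&\iota&\#\{\iota\le65\}\\ \hline
(1/2,1/2)&k/l&kl\ (k\text{ odd}),\quad 2kl\ (k\text{ even})&180\\
(d/l,-d/l),\ l\ge3&k&l^2k\ (kl\text{ odd}),&45\\
&&l^2k/4\ (k\text{ odd},\ l\equiv2\bmod4),&\\
&&l^2k/2\ (\text{otherwise})&\\
(d/l,1/2-d/l),\ 4\mid l&k/2&l^2k/8\ (8\nmid l),\quad l^2k/4\ (8\mid l)&24\\
(1/3,2/3)&k/2&18k&2\\
(1/2,1/3)&k/2&9k&4\\ \hline
(1/2,1/2,1/2)&k/2&k&33\\
(1/2,1/3,2/3)&k/2&9k&4
\end{array}
\]
For $\iota\le65$, this gives $255$ single surfaces and $37$
one-dimensional families.
\end{proposition}

\begin{proof}
\emph{Step 1: there is no curve of fixed points.} Otherwise $r=2$, all
fibres are irreducible, and we may assume $\delta=a-pu$ on
$I=[-1,a/p]$, where $a=\sum1/l_i-1$ and $p=-\sum d_i/l_i$. Then
$\overline u=0$ means $a=2p$. But $p\in a\ZZ$ for each of the above
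triples.

\emph{Step 2: $\delta$ is even.} One fibre has two components, say of
multiplicities $l_0,l_0'$. With $c:=1-\sum_{i\ge1}(1-1/l_i)$, we have
\[
\delta=\min(a+pu,\ a'-p'u),\qquad a=c+1/l_0,\qquad a'=c+1/l_0',
\]
where $a,a',p,p'>0$ and the two slopes are $-m+p$ and $-m-p'$.
Conversely, such data define a log del Pezzo surface, as $-K_X$ is big
by Lemma~\ref{lem:sections}. The region under the graph of $\delta$ is
a triangle, so $\overline u=0$ means
\[
a'p\,(p+2p')=ap'(2p+p').
\]
Suppose $l_0<l_0'$. Then $r=2$. If $l_1=l_2=2$, then $p=k/l_0$ and
$p'=k'/l_0'$ in lowest terms, and the equation reads
$l_0'k(2k'-k)=l_0k'(2k-k')$. After cancelling $\gcd(k,k')$, we find
$k\mid l_0$ and $k'\mid l'_0$. So $k=k'=1$ and $l_0=l_0'$, a
contradiction.

For the other pairs $(l_1,l_2)$, the positive values of $c+1/l$ are in
the proportions
\[
\begin{array}{c|c|c|c|c|c|c}
(2,3)&(2,4)&(2,5)&(2,n),\ n\ge6&(3,3)&(3,4)&(3,5)\\ \hline
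50{:}20{:}10{:}5{:}2&9{:}3{:}1&21{:}6{:}1&(n+2){:}2&4{:}1&7{:}1&16{:}1
\end{array}
\]
Thus $\rho:=2a/a'-1$ is an integer with $\rho\ge2$. The quadratic
equation for the rational number $p/p'$ has discriminant $\rho^2+3$,
which is not a square. We conclude $l_0=l_0'$, hence $a=a'$ and $p=p'$.

\emph{Step 3: the list.} Both $-m\pm p$ have denominator $l_0$. So
$2ml_0\in\ZZ$, and $2m\in\ZZ$ if $l_0\le2$. For $r=3$ we have $l_0=1$,
which leaves the last two rows. Let $r=2$. The case $l_1=l_2=2$ is the
first row. Apart from this case, $l_0\ge2$ leaves only
$(l_0;l_1,l_2)=(2;3,3)$ and $(3;2,3)$, the fourth and fifth rows. For
$l_0=1$, we get the second row if $m\in\ZZ$. If $m\in\frac12+\ZZ$, we
get the third row or $\{l_1,l_2\}=\{l,2l\}$ with $l$ odd.

By Lemma~\ref{lem:special}, the inequalities of $(*)$ can fail only for
$r=2$, $l_0=1$ and $i=1,2$. There $\overline\delta=2a/3$ and
$\overline b_i=1-1/l_i$, so they read $1/l_1+1/l_2<3/l_i$. This excludes
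exactly the case $\{l,2l\}$.

\emph{Step 4: counting.} The divisor $\iota K_X$ is Cartier at a fixed
point if and only if some homogeneous rational section has order zero
along all invariant curves through that point. By the order formula in
the proof of Lemma~\ref{lem:sections}, the section has weight
$\pm\iota a/p$ at the two points where all fibres meet, and weight zero
at $D_{01}\cap D_{02}$. So the Gorenstein index is the least common
denominator of
\[
\frac1{l_0},\qquad \frac ap,\qquad
\frac{1\pm d_ia/p}{l_i}\quad(i=1,\ldots,r).
\]
Row by row, $a/p$ equals
$\frac1k,\frac2{lk},\frac4{lk},\frac1{3k},\frac1{3k},\frac1k,\frac1{3k}$,
which gives the stated values.

For $\iota\le65$, the first row has $151$ pairs $(k,l)$ with $k$ odd and
$29$ with $k$ even. In the second row, $d$ is a unit modulo $l$, up to
sign, and $l=3,4,5,6,7,8,10,14$ contribute $11,8,6,5,6,4,2,3$. In the
third, $d$ is also identified with $l/2-d$, and $l=4,8,12,16,20$
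contribute $16,2,2,2,2$. In the other rows one counts odd $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The families are listed in~\cite{HHSp,HHHS}, and $(*)$ is constant along
each of them. Proposition~\ref{prop:picone} gives the KE row of the
second table. A one-dimensional family of Picard number one has three
non-reduced fibres and hence no special index. By Remark~\ref{rem:xi}
and Lemma~\ref{lem:special}, it counts for both KRS and SE$^*$.

For the other entries, we check that $(*)$ is the test evaluated
in~\cite[Thms.~6.2, 6.6 and~6.12]{HHS}. With the anticanonical divisor
chosen in~\cite[Constr.~5.5]{HHS}, the polytope of the ambient toric
variety is, up to an integral shift of $x$,
\[
\Pi=\bigl\{(u,x)\in I\times\RR^{r+1};\
x_i\ge b_i(u),\ x_0+\ldots+x_r=2\bigr\}.
\]
An index $\kappa$ is tested there unless some edge
$\{x_i=b_i(u),\ i\ne\kappa\}$ of $\Pi$ involves two components with
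$l_{ij}>1$. For small $u>0$, each $b_i$ is given by a component of
maximal multiplicity. So the tested indices are our special ones.

The polygon $\mathcal B_\kappa$ of~\cite{HHS} is the image of $\Pi$
under $(u,-x_\kappa)$, shifted so that its interior lattice point is
the origin. For special $\kappa$, this is
\[
\mathcal B_\kappa=\Bigl\{(u,v)\in I\times\RR;\
\sum_{j\ne\kappa}b_j(u)-1\le v\le1-b_\kappa(u)\Bigr\},
\]
since $b_\kappa(0)<1$ and $\sum_{j\ne\kappa}b_j(0)<1$. With $g$
normalized, we obtain
\[
\int_{\mathcal B_\kappa}ug\,du\,dv=\overline u,
\qquad
\int_{\mathcal B_\kappa}vg\,du\,dv
=\frac12\Bigl(\sum_{j\ne\kappa}\overline b_j-\overline b_\kappa\Bigr).
\]
The KE and KRS tests ask that the first integral vanish and the second
be positive, for $g=1$ and $g=e^{\xi u}$. The SE$^*$ test asks the same
of minus the partial derivatives, at $\eta=0$, of the volume
\[
\frac13\int_{\mathcal B_\kappa}(1+\xi u+\eta v)^{-3}\,du\,dv .
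\]
These are the two integrals for $g=(1+\xi u)^{-4}$. By
Remark~\ref{rem:xi} and Lemma~\ref{lem:special}, each test is thus
equivalent to $(*)$. So Theorem~\ref{thm:crit} identifies the remaining
entries with the output of the machine evaluation in~\cite{HHS}, which
we quote.
\end{proof}

\end{document}
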